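\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{propos}[subsection]{Proposition}
\newtheorem*{thma*}{Theorem A}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\bbc{\mathbb{C}}
\def\bbh{\mathbb{H}}
\def\bbp{\mathbb{P}}
\def\lf{\mathfrak l}
\def\nf{\mathsf F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of arithmeticity]{A short proof of arithmeticity for hyperbolic $3$-manifolds with infinitely many totally geodesic surfaces}
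\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Margulis and Mohammadi that a closed hyperbolic $3$-manifold with infinitely many totally geodesic surfaces is arithmetic. After the equidistribution of the surfaces, the only dynamical input is Moore's ergodicity theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Arithmetic lattices are those that come from integer matrices. More precisely, let $\mathbf G$ be a connected semisimple $\bbr$-group, and consider $\bbr$-epimorphisms $\mathbf F\to\mathbf G$, where $\mathbf F$ is a connected almost $\bbq$-simple $\bbq$-group and the real points of the kernel form a compact group. An irreducible lattice in $\mathbf G(\bbr)$ is {\em arithmetic} if it is commensurable with the image of $\mathbf F(\bbz)$ under one of these maps. The basic result on such lattices is the following.

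\begin{thma*}[Margulis~\cite{Margulis-Inv}]
If $\mathbf G(\bbr)$ has no compact factors and has real rank at least $2$, then all its irreducible lattices are arithmetic.
\end{thma*}

Margulis derived this from his superrigidity theorem, which extends representations of the lattice to the ambient group. Both theorems fail for the isometry group of $\bbh^3$, so in that case arithmeticity requires a further hypothesis.

\subsection*{Totally geodesic surfaces and arithmeticity}
Let $M$ be a closed hyperbolic $3$-manifold. By a {\em totally geodesic surface} in $M$ we mean the image of a closed connected surface under a totally geodesic immersion. Passing to a double cover, we may assume that $M$ is oriented. We write $M=\bbh^3/\Gamma$, where $\Gamma$ is the preimage of $\pi_1(M)$ in
\[
G=\SL_2(\bbc).
\]

An arithmetic $M$ with one totally geodesic surface has infinitely many~\cite{Reid}. Reid and McMullen asked whether only arithmetic manifolds can have infinitely many. Fisher, Lafont, Miller, and Stover~\cite{FLMS} proved finiteness for a large class of non-arithmetic examples, and Margulis and Mohammadi~\cite{MM} then settled the question. Our purpose is to give a simpler proof of their result.

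\begin{thm}[Margulis--Mohammadi]\label{thm:main}
A closed hyperbolic $3$-manifold with infinitely many totally geodesic surfaces is arithmetic.
\end{thm}

We know of two earlier proofs. The one in~\cite{MM} constructs a boundary map from the multiplicative ergodic theorem. It shows that this map preserves circles by means of random walks and maximal inequalities, and then shows that it is rational by studying inversions.

The independent proof of Bader, Fisher, Miller, and Stover~\cite{BFMS} covers finite volume manifolds of every dimension. It constructs an invariant measure on a projective bundle. The measure is then analyzed using the tameness of algebraic actions on spaces of measures, the Bader--Furman theory of algebraic representations of ergodic actions~\cite{BF-ext}, and a compatibility condition on the target group. The recent generalizations by Miller~\cite{Miller} and Maldague~\cite{Maldague} are built on the same theory.

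Both proofs start from the equidistribution theorem of Mozes and Shah~\cite{MS}, which rests on Ratner's work. So does ours, and we also take from~\cite{BFMS} the construction of the invariant measure. All the other tools just listed are replaced by Moore's ergodicity theorem and linear algebra.

\subsection*{A rigidity theorem}
After conjugation, $\Gamma\subset\SL_2(\nf)$ for a number field $\nf\subset\bbc$ which is stable under complex conjugation, see~\S\ref{sec:nf}. In this paper a {\em local field} is either $\bbc$ or a finite extension of some $\bbq_p$. An embedding $\sigma$ of $\nf$ in a local field $\lf$ gives an injective homomorphism $\sigma:\Gamma\to\SL_2(\lf)$. As in the earlier proofs, Theorem~\ref{thm:main} is deduced from a superrigidity statement for these homomorphisms; compare~\cite[Thm.~1.2]{MM}.

\begin{thm}\label{thm:rigid}
Suppose that $M$ has infinitely many totally geodesic surfaces, and let $\sigma:\nf\to\lf$ be an embedding in a local field for which $\sigma(\Gamma)$ is unbounded. Then $\Ad\circ\,\sigma$ extends to a continuous representation of $G$ on $\mathfrak{sl}_2(\lf)$.
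\end{thm}

The proof has two parts. The first produces a nonzero $\Gamma$-equivariant measurable map $G\to\mathfrak{sl}_2(\lf)$ which is invariant under a unipotent one-parameter subgroup, see Proposition~\ref{prop:key}. The main point is that one cannot equivariantly attach a probability measure on $\bbp^1(\lf)$ to almost every plane in $\bbh^3$. To prove this we take three planes which meet at equal angles along a geodesic. Their measures turn out to be three equidistant points of an interval, so they coincide.

The second part shows that any such map forces the representation to extend. Lie's theorem replaces the map by an eigenvector $\Phi$ for a larger solvable group. Ergodicity then shows that $\tr(\Phi(y)\Phi(x))$ depends only on $yx^{-1}$, and the translates of this function span the required representation of $G$.

Several ideas are borrowed. The comparison of $\sigma(\gamma)$ with $\sigma(\bar\gamma)$ on Fuchsian subgroups, and the need to exclude degenerate limits of the conjugating matrices, are in~\cite[\S2, \S6]{MM}. The use of the normalizer of a unipotent subgroup, followed by a Weyl element, is in~\cite{BFMS}; a related extension criterion, stated in terms of algebraic representations, is~\cite[Thm.~B]{Maldague}. Finite dimensional spaces of equivariant maps come from Margulis's proof of superrigidity, see~\cite[Ch.~VII]{Margulis-Book} and~\cite[Ch.~16]{Morris}. The use of triples of points in~\S\ref{sec:main-lemma} is standard in boundary theory, see e.g.~\cite{BF-ICM}. What we add is the three planes argument, the passage from the invariant measure to a vector valued map, and the direct construction of the extension from that map.

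We use the compactness of $M$ only to obtain an equidistributing sequence of closed orbits, see Theorem~\ref{thm:equi}. Such a sequence also exists when $M$ has finite volume~\cite[\S3.1]{BFMS}, so the proof applies in that case too.

\section{Preliminaries and notation}\label{sec:notation}

Let $X=G/\Gamma$, with its $G$-invariant probability measure $\vol$, and let $H=\SL_2(\bbr)$. Put $u_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and
\[
U=\{u_z:z\in\bbr\},\quad N=\{u_z:z\in\bbc\},\quad A=\{\diag(t,t^{-1}):t>0\}.
\]
The group $AN$ is connected and solvable, it normalizes $U$, and its commutator subgroup is $N$.

\subsection{The number field and the arithmeticity criterion}\label{sec:nf}
The following facts can be found in~\cite[Ch.~3]{MR}. A conjugate of $\Gamma$ has entries in a number field $\nf\subset\bbc$. We replace $\Gamma$ by this conjugate and $\nf$ by its normal closure, so that $\bar\nf=\nf$. Let $\Gamma^{(2)}$ be the group generated by the squares in $\Gamma$. The {\em invariant trace field}
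\[
k\Gamma=\bbq\bigl(\tr\gamma:\gamma\in\Gamma^{(2)}\bigr)=\bbq\bigl((\tr\gamma)^2:\gamma\in\Gamma\bigr)
\]
is not contained in $\bbr$. The $k\Gamma$-span $A\Gamma$ of $\Gamma^{(2)}$ in $\Mat_2(\nf)$ is a quaternion algebra over $k\Gamma$.

\begin{thm}[{\cite[Thm.~8.3.2 and \S10.3]{MR}}]\label{thm:criterion}
The lattice $\Gamma$ is arithmetic if and only if all its traces are algebraic integers, $k\Gamma$ has exactly one complex place, and $A\Gamma$ is ramified at every real place of $k\Gamma$.
\end{thm}

Being a lattice in $G$, the group $\Gamma$ is not virtually solvable. Point stabilizers in $\SL_2$ for the action on $\bbp^1$ are solvable. Hence, for every embedding $\sigma:\nf\to\lf$,
\begin{equation}\label{eq:nonelem}
\text{$\sigma(\Gamma)$ has no finite orbit in $\bbp^1$ over any extension of $\lf$.}
\end{equation}

\subsection{Equivariant maps}\label{sec:maps}
Maps defined on $G$ are assumed to be measurable and are identified if they agree almost everywhere for Haar measure. If $\Gamma$ acts on $Y$, a map $f:G\to Y$ is {\em equivariant} if $f(x\gamma)=\gamma^{-1}f(x)$ for all $\gamma\in\Gamma$. It is {\em invariant} under a subset $S\subset G$ if for each $g\in S$ we have $f(gx)=f(x)$ for a.e.\ $x$.

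If $Y$ is a separable metric space, Lusin's theorem shows that the left and right translates of $f$ depend continuously on the translating element, for local convergence in measure. With this topology, the maps from $G$ to a finite dimensional $\lf$-vector space form a Hausdorff topological vector space over $\lf$. Its finite dimensional subspaces are therefore closed and carry their usual topology. In particular, a group of translations which preserves such a subspace acts on it continuously.

\begin{lemma}\label{lem:generate}
If an equivariant map is invariant under $H$ and under $u_z$ for some $z\notin\bbr$, then it is constant, and its value is fixed by $\Gamma$.
\end{lemma}

\begin{proof}
The group $U$ and the $A$-conjugates of $u_z$ generate $N$, and $N$ and $H$ generate $G$. So the map is $G$-invariant, and hence constant by Fubini's theorem. Equivariance says that the constant is fixed by $\Gamma$.
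\end{proof}

\begin{thm}[Moore~\cite{Moore}, see also~{\cite[Ch.~2]{Zimmer}}]\label{thm:moore}
In a continuous unitary representation of $\SL_2(\bbc)$ or $\SL_2(\bbr)$, a vector fixed by $A$ or by $U$ is fixed by the whole group.
\end{thm}

In particular, $A$ and $U$ act ergodically on $X$. More generally, if $\Gamma$ acts unitarily on a separable Hilbert space $\mathcal H$, then every bounded $A$-invariant equivariant map $G\to\mathcal H$ is constant. Indeed, such a map is an $A$-fixed vector in the induced representation of $G$.

\subsection{Closed orbits}\label{sec:orbits}
Identify $\bbh^3$ with $\SU(2)\backslash G$. The geodesic planes are the images of the cosets $Hg$. The stabilizer of the image of $H$ is the normalizer $N_G(H)$, in which $H$ has index two. Thus every totally geodesic surface in $M$ is the projection of a compact $H$-orbit in $X$, and different surfaces come from different orbits.

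\begin{thm}[Mozes--Shah]\label{thm:equi}
The $H$-invariant probability measures $\mu_i$ on a sequence of distinct compact $H$-orbits in $X$ converge to $\vol$ in the weak-$*$ topology.
\end{thm}

\begin{proof}
This is a well-known case of~\cite[Thm.~1.1]{MS}; we recall the deduction. Pass to a subsequence with $\mu_i\to\mu$, let $\Lambda\supset H$ be the stabilizer of $\mu$ in $G$, and take $x\in\supp\mu$. Each $\mu_i$ is $U$-ergodic by Theorem~\ref{thm:moore}. The cited theorem then says that $\supp\mu=\Lambda x$, and that there are $g_i\to I$ in $G$ with
\[
g_ix\in\supp\mu_i\subset g_i\Lambda x\qquad\text{for all large $i$.}
\]
Suppose $\Lambda\neq G$. Since $\mathfrak{sl}_2(\bbr)$ is a maximal real subalgebra of $\mathfrak{sl}_2(\bbc)$, the identity component of $\Lambda$ is $H$. The inclusion $g_i^{-1}Hg_ix\subset\Lambda x$ shows that the connected group $g_i^{-1}Hg_i$ is covered by countably many cosets of $H$, so it equals $H$. Therefore $\supp\mu_i\subset N_G(H)x$ for all large $i$. This is impossible, since $N_G(H)x$ consists of at most two $H$-orbits.
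\end{proof}

\section{A $\Gamma$-equivariant $U$-invariant map}\label{sec:map}

Here we state the proposition on which the proof rests, and deduce Theorems~\ref{thm:rigid} and~\ref{thm:main} from it.

From now on $M$ has infinitely many totally geodesic surfaces. Except in the proof of Theorem~\ref{thm:main}, we fix an embedding $\sigma:\nf\to\lf$ for which $\sigma(\Gamma)$ is unbounded. Let $\Gamma$ act on
\[
W=\mathfrak{sl}_2(\lf)
\]
through $\Ad\circ\,\sigma$. This action preserves the nondegenerate form $\langle v,v'\rangle=\tr(vv')$. It is also irreducible. Otherwise, taking an orthogonal complement if necessary, we would find an invariant line $\lf v$. The one or two eigenlines of $v$ would then be permuted by $\sigma(\Gamma)$, contrary to~\eqref{eq:nonelem}.

\begin{propos}\label{prop:key}
There is a nonzero $U$-invariant equivariant map $\Psi:G\to W$.
\end{propos}

The proof is given in~\S\ref{sec:proof-prop}. We assume the proposition for the rest of this section.

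\begin{lemma}\label{lem:eigen}
There are a nonzero $N$-invariant equivariant map $\Phi:G\to W$ and a character $\chi:A\to\lf^\times$ such that, for each $a\in A$, we have $\Phi(ax)=\chi(a)\Phi(x)$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the $\lf$-vector space of $U$-invariant equivariant maps $G\to W$. It is nonzero by Proposition~\ref{prop:key}. We claim that it is finite dimensional.

Choose $\Psi_1,\dots,\Psi_r\in\mathcal E$ whose values are linearly independent almost everywhere, with $r\leq3$ as large as possible. Let $\Psi\in\mathcal E$. The set of $x$ for which $\Psi(x)$ lies in the span of the $\Psi_j(x)$ descends to a $U$-invariant subset of $X$. It is not null, by the maximality of $r$, so it is conull by ergodicity. The coefficients in $\Psi(x)=\sum c_j(x)\Psi_j(x)$ are $U$-invariant functions on $X$, hence constants. This proves the claim.

Since $AN$ normalizes $U$, it acts on $\mathcal E$ by left translations, and the action is continuous by~\S\ref{sec:maps}. There is a common eigenvector $\Phi$. If $\lf=\bbc$, this is Lie's theorem. Otherwise $\GL(\mathcal E)$ is totally disconnected, and the connected group $AN$ acts trivially. Finally, the commutator subgroup $N$ fixes every common eigenvector.
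\end{proof}

\begin{lemma}\label{lem:kernel}
There is a measurable function $\kappa:G\to\lf$ such that
\begin{equation}\label{eq:kernel}
\langle\Phi(y),\Phi(x)\rangle=\kappa(yx^{-1})\qquad\text{for a.e.\ $(x,y)\in G\times G$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in G$ be antidiagonal. The function $x\mapsto\langle\Phi(wx),\Phi(x)\rangle$ descends to $X$. For $a\in A$ we have $wa=a^{-1}w$, and so
\[
\langle\Phi(wax),\Phi(ax)\rangle=\chi(a)^{-1}\chi(a)\langle\Phi(wx),\Phi(x)\rangle.
\]
Thus the function is $A$-invariant, and hence constant.

Every $g\in G$ with nonzero lower left entry can be written as $g=nwn'$ with $n,n'\in N$ and $w$ antidiagonal. Since $\Phi$ is $N$-invariant,
\[
\langle\Phi(gx),\Phi(x)\rangle=\langle\Phi(wn'x),\Phi(n'x)\rangle,
\]
which equals a constant $\kappa(g)$ for a.e.\ $x$. Such $g$ form a conull set, so the lemma follows from Fubini's theorem.
\end{proof}

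\subsection{Proofs of the main theorems}\label{sec:proofs}
We now realize $W$ as a space of functions on $G$ which is stable under right translation.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $G$ act on measurable functions $G\to\lf$ by $(R_gf)(y)=f(yg)$. For $v\in W$ put
\[
f_v(y)=\langle\Phi(y),v\rangle,
\]
and let $\mathcal F=\{f_v:v\in W\}$. The equivariance of $\Phi$ gives $R_\gamma f_v=f_{\gamma v}$ for $\gamma\in\Gamma$. The map $v\mapsto f_v$ is nonzero and $W$ is irreducible, so this map is an isomorphism of $\Gamma$-modules $W\to\mathcal F$. By~\S\ref{sec:maps}, it suffices to show that $G$ preserves $\mathcal F$.

By~\eqref{eq:kernel}, we have $R_{x^{-1}}\kappa=f_{\Phi(x)}$ for a.e.\ $x$. Hence $\kappa\neq0$, and $R_g\kappa\in\mathcal F$ for a dense set of $g\in G$. Since $\mathcal F$ is closed, $R_g\kappa\in\mathcal F$ for every $g$. The span of these translates is a nonzero $G$-invariant subspace of $\mathcal F$. It is all of $\mathcal F$, because $\Gamma$ acts irreducibly.
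\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma:\nf\to\lf$ be an embedding with $\sigma(\Gamma)$ unbounded. Theorem~\ref{thm:rigid} gives a continuous irreducible representation of $G$ on the $3$-dimensional space $W$. As $G$ is connected, this forces $\lf=\bbc$. The only continuous irreducible complex representations of $\SL_2(\bbc)$ of dimension $3$ are $\Ad$ and its complex conjugate. Since $\tr\Ad(\gamma)=(\tr\gamma)^2-1$, it follows that $\sigma$ restricts on $k\Gamma$ to the inclusion or to its complex conjugate. Every other embedding of $\nf$ in a local field therefore maps $\Gamma$ to a bounded group.

It remains to check the conditions of Theorem~\ref{thm:criterion}. At each finite place of $\nf$ the group $\Gamma$ is bounded, so the eigenvalues of its elements have absolute value $1$. Hence all traces are algebraic integers.

Next, take an embedding $k\Gamma\to\bbc$ other than the inclusion and its conjugate, and extend it to $\sigma:\nf\to\bbc$. Then $\sigma(\Gamma)$ is conjugate into $\SU(2)$. So $\sigma(k\Gamma)\subset\bbr$, and $A\Gamma\otimes_\sigma\bbr$ is isomorphic to the real span of $\SU(2)$, which is Hamilton's quaternion algebra. Since $k\Gamma\not\subset\bbr$, we conclude that $k\Gamma$ has exactly one complex place and that $A\Gamma$ is ramified at all real places.
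\end{proof}

\section{The main lemma}\label{sec:main-lemma}

The next lemma will be applied twice in the proof of Proposition~\ref{prop:key}. It is the only step which uses that $\sigma(\Gamma)$ is unbounded.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\lf'$ be a finite extension of $\lf$, and let $\Gamma$ act on $\bbp^1(\lf')$ through $\sigma$. Every $H$-invariant equivariant map $\varphi$ from $G$ to the space of finite positive Borel measures on $\bbp^1(\lf')$ is zero.
\end{lemma}

\begin{proof}
The total mass of $\varphi(x)$ is constant by ergodicity. Suppose that it is nonzero, and normalize it to be $1$. Let
\[
m=\diag(\zeta,\zeta^{-1}),\qquad \zeta=e^{2\pi i/3}.
\]
Then $m^3=I$ and $m$ commutes with $A$. In particular, the map
\[
\psi(x)=\tfrac13\bigl(\varphi(x)+\varphi(mx)+\varphi(m^2x)\bigr)
\]
is equivariant and $A$-invariant.

We first show that $\psi(x)$ is supported on at most two points for a.e.\ $x$. The group $L=\PGL_2(\lf')$ acts simply transitively on the ordered triples of distinct points of $\bbp^1(\lf')$. We may thus regard the restriction of $\psi(x)^{\otimes3}$ to these triples as a measure $\tau_x$ on $L$, of mass at most $1$. Let $\lambda$ be the left regular representation of $L$, fix a nonzero function $\beta\geq0$ in $C_c(L)$, and put
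\[
f(x)=\int_L\lambda(l)\beta\;d\tau_x(l)\in L^2(L).
\]
This map is bounded, equivariant, and $A$-invariant. By Theorem~\ref{thm:moore} it is constant, so its value is fixed by $\sigma(\Gamma)$. The matrix coefficients of $\lambda$ vanish at infinity, and $\sigma(\Gamma)$ has unbounded image in $L$. Hence $f=0$. Since $\beta\geq0$, this means that $\tau_x=0$ for a.e.\ $x$, which is our assertion.

Now consider the total variation distance
\[
d(x)=\|\varphi(x)-\varphi(mx)\|.
\]
It is an $A$-invariant function on $X$, so it equals a constant $c$ almost everywhere. Evaluate it at $x$, $mx$, and $m^2x$. Since $m^3=I$, we find that for a.e.\ $x$ any two of the three measures
\[
\varphi(x),\quad\varphi(mx),\quad\varphi(m^2x)
\]
are at distance $c$. All three are carried by the support of $\psi(x)$, and the probability measures on a two-point set form a space isometric to an interval. Three equidistant points of an interval coincide. Therefore $c=0$.

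Thus $\varphi$ is invariant under $m$ as well as $H$, and hence under $mu_1m^{-1}=u_{\zeta^2}$. By Lemma~\ref{lem:generate}, it is constant. Its value is a $\sigma(\Gamma)$-invariant measure supported on one or two points, which contradicts~\eqref{eq:nonelem}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof-prop}

Let $\mathcal P$ be the projective space of $\Mat_2(\lf)$. It is compact, and is the disjoint union of $\PGL_2(\lf)$ and the set of classes of matrices of rank one. Let $\Gamma$ act on $\mathcal P$ by
\begin{equation}\label{eq:action}
\gamma\cdot b=\sigma(\gamma)\,b\,\sigma(\bar\gamma)^{-1},
\end{equation}
where $\bar\gamma\in\SL_2(\nf)$ is the entrywise complex conjugate of $\gamma$.

The totally geodesic surfaces enter through the following lemma. Its proof is the construction of~\cite[\S3.3]{BFMS}, applied to $\mathcal P$.

\begin{lemma}\label{lem:measure}
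There is an $H$-invariant equivariant map $x\mapsto\nu_x$ from $G$ to the space of probability measures on $\mathcal P$.
\end{lemma}

\begin{proof}
By~\S\ref{sec:orbits}, there is a sequence of distinct compact orbits $Hg_i\Gamma/\Gamma$. Let $\mu_i$ be their invariant probability measures, and put $\Delta_i=\Gamma\cap g_i^{-1}Hg_i$. For $\delta\in\Delta_i$ the matrix $g_i\delta g_i^{-1}$ is real. So the linear system
\[
\delta\, b=b\,\bar\delta\qquad(\delta\in\Delta_i)
\]
has the nonzero complex solution $b=g_i^{-1}\bar g_i$. Its coefficients lie in $\nf$, so it also has a nonzero solution in $\Mat_2(\nf)$. Applying $\sigma$, we obtain a point $p_i\in\mathcal P$ fixed by $\Delta_i$.

Let $Z$ be the quotient of $G\times\mathcal P$ by the relation $(x,p)\sim(x\gamma,\gamma^{-1}\cdot p)$, $\gamma\in\Gamma$. It is a bundle over $X$ with compact fiber $\mathcal P$, and $H$ acts on it by $h[x,p]=[hx,p]$. Since $\Delta_i$ fixes $p_i$, the formula $hg_i\Gamma\mapsto[hg_i,p_i]$ defines an $H$-equivariant lift of the $i$-th orbit to $Z$. It carries $\mu_i$ to an $H$-invariant probability measure on $Z$.

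Let $\nu$ be a weak-$*$ limit point of these measures. Then $\nu$ is $H$-invariant, and it projects to $\vol$ by Theorem~\ref{thm:equi}. Disintegrate $\nu$ over $X$. For $x\in G$, let $\nu_x$ be the conditional measure over $x\Gamma$, where the fiber is identified with $\mathcal P$ by $p\mapsto[x,p]$. The map $x\mapsto\nu_x$ is equivariant by construction, and it is $H$-invariant by the uniqueness of disintegration.
\end{proof}

\begin{lemma}\label{lem:dirac}
For a.e.\ $x$, the measure $\nu_x$ is the Dirac mass at a point $b(x)\in\PGL_2(\lf)$.
\end{lemma}

\begin{proof}
The image of a matrix of rank one is a point of $\bbp^1(\lf)$, and the action~\eqref{eq:action} moves this point by $\sigma(\gamma)$. Restrict $\nu_x$ to the classes of rank one and push it forward to $\bbp^1(\lf)$. The resulting map is $H$-invariant and equivariant, so it is zero by Lemma~\ref{lem:main}. Hence $\nu_x$ is carried by $\PGL_2(\lf)$ for a.e.\ $x$.

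Let $\lf'$ be obtained from $\lf$ by adjoining the square roots of all its elements. This is a finite extension, because $\lf^\times/(\lf^\times)^2$ is finite. For $b\neq b'$ in $\PGL_2(\lf)$, the element $b'b^{-1}$ has one or two fixed points in $\bbp^1(\lf')$; let $\theta(b,b')$ be the counting measure on them. When $\gamma$ acts on $b$ and $b'$ by~\eqref{eq:action}, the element $b'b^{-1}$ is conjugated by $\sigma(\gamma)$. Therefore
\[
\varphi(x)=\iint_{b\neq b'}\theta(b,b')\;d\nu_x(b)\,d\nu_x(b')
\]
is $H$-invariant and equivariant. By Lemma~\ref{lem:main} it is zero. So $\nu_x\otimes\nu_x$ is carried by the diagonal, and $\nu_x$ is a Dirac mass.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The map $b:G\to\PGL_2(\lf)$ of Lemma~\ref{lem:dirac} is $H$-invariant and satisfies
\[
b(x\gamma)=\sigma(\gamma)^{-1}b(x)\,\sigma(\bar\gamma).
\]
It is not constant. Otherwise $\sigma(\gamma)$ and $\sigma(\bar\gamma)$ would be conjugate in $\PGL_2(\lf)$ for every $\gamma\in\Gamma$. This would give $(\tr\gamma)^2=(\tr\bar\gamma)^2$, whereas $k\Gamma\not\subset\bbr$.

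For $z\in\bbc\setminus\bbr$, define
\[
c_z(x)=b(u_zx)\,b(x)^{-1}\in\PGL_2(\lf).
\]
Then $c_z(x\gamma)=\sigma(\gamma)^{-1}c_z(x)\sigma(\gamma)$, and $c_z$ is $U$-invariant because $u_z$ commutes with $U$. By ergodicity, the set where $c_z=1$ is null or conull. If it were conull, $b$ would be constant by Lemma~\ref{lem:generate}. Hence $c_z\neq1$ almost everywhere.

On the other hand, $c_z\to1$ locally in measure as $z\to0$, by~\S\ref{sec:maps}. The classes of matrices with nonzero trace form a conjugation invariant open neighborhood $\Omega$ of $1$ in $\PGL_2(\lf)$. We may therefore fix a small non-real $z$ such that $c_z(x)\in\Omega$ on a set of positive measure. For $x$ in this set, let $C(x)$ be the unique matrix of trace $2$ representing $c_z(x)$, and put
\[
\Psi(x)=C(x)-I\in\mathfrak{sl}_2(\lf).
\]
For all other $x$ put $\Psi(x)=0$. Then $\Psi$ is equivariant and $U$-invariant. It is nonzero wherever $c_z(x)\in\Omega\setminus\{1\}$, which holds on a set of positive measure.
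\end{proof}

\end{document}
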